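\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\EC}{\textsc{Efficient Choice}}
\DeclareMathOperator{\cone}{cone}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Fair and Efficient Allocation in Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a general problem about Pareto efficiency.
In \EC{}, one option has to be selected for each of many items.
The selection must satisfy a few linear constraints, must not be Pareto dominated by any other selection, and should have minimum price.

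Our main result is that, for $d$ criteria, $r$ constraints and coefficients bounded by $\Delta$, the problem can be solved in time $(2k\Delta)^{O(k^2)}$ times a polynomial, where $k=d+r$.
Prices and item multiplicities are arbitrary and encoded in binary.
In particular, a cheapest envy-free and Pareto-efficient allocation of indivisible items among $n$ agents is found, or shown not to exist, in time $(n\Delta)^{O(n^4)}$ times a polynomial.
The earlier fixed-parameter algorithms for this problem have run time bounds that are at least double-exponential in~$n$.

We also solve bilevel integer programs with $m$ constraints and any number of variables in time $(2m\Delta)^{O(m^2)}$ times a polynomial.
The leader's objective may be arbitrary, whereas an unrestricted objective for the follower makes the problem $\mathsf{W}[1]$-hard.
\end{abstract}

\section{Introduction}

A basic task in fair division is to distribute indivisible items among $n$ agents with additive valuations.
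Two properties are commonly required.
The allocation should be \emph{envy-free}: no agent prefers another agent's bundle to their own.
It should also be \emph{Pareto efficient}: no other allocation is better for some agent and worse for none.
The two requirements differ in kind.
Envy-freeness is a short list of linear inequalities, while efficiency is a statement about all other allocations.
Accordingly, deciding whether both can be met is $\Sigma_2^p$-complete~\cite{dKBKZ}; see also~\cite{BL}.

\paragraph{\EC{}.}
We treat this task as a special case of a more general one.
Each item has a list of \emph{options}, such as the agents who may receive it.
An option contributes to $d$ \emph{criteria} and to $r$ linear \emph{side constraints}, and it has its own price.
We look for a cheapest selection of options that obeys the side constraints and is efficient with respect to the criteria.
Efficiency is measured against all selections, including those that violate the side constraints.
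Table~\ref{tab:cases} lists some problems of this form.

\begin{table}[htb]
\centering
\begin{tabular}{llll}
\toprule
problem & $d$ & $r$ & new run time\\
\midrule
efficient and envy-free allocation & $n$ & $O(n^2)$ & $(n\Delta)^{O(n^4)}$\\
efficient and EF1 or EFX allocation & $n$ & $O(n^2)$ & $(n\Delta)^{O(n^4)}$\\
efficient and equitable allocation & $n$ & $O(n)$ & $(n\Delta)^{O(n^2)}$\\
efficient committee, $n$ voters, $q$ quotas & $n+2$ & $q+2$ & $(2(n+q)\Delta)^{O((n+q)^2)}$\\
bilevel integer program with $m$ rows & $O(m)$ & $O(m)$ & $(2m\Delta)^{O(m^2)}$\\
\bottomrule
\end{tabular}
\caption{\label{tab:cases}Problems covered by \EC{}. Polynomial factors are omitted, and $\Delta$ bounds the valuations or coefficients. In each case a cheapest solution is computed.}
\end{table}

Many allocation problems have few agents, who rate the items on a short scale $\{-\Delta,\dots,\Delta\}$, and many items.
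It is therefore natural to take $n$ and $\Delta$ as parameters.
Bliem, Bredereck and Niedermeier~\cite{BBN} began the parameterized study of efficient envy-free allocation, and Bredereck, Kaczmarczyk, Knop and Niedermeier~\cite{BKKN19} proved it fixed-parameter tractable for $n+\Delta$.
These algorithms group the items by their vectors of valuations and run Lenstra's algorithm~\cite{Lenstra} on a program with at least one variable per group.
There can be $(2\Delta+1)^n$ groups.
The resulting bounds are thus at least double-exponential in $n$, and exponential in $\Delta$ even for fixed $n$.

Replacing such uses of Lenstra's algorithm is the first of the nine challenges of Bredereck et al.~\cite{Nine}.
Knop, Kouteck\'y and Mnich~\cite{KKM} obtained single-exponential algorithms for bribery by giving each voter a brick of an $n$-fold integer program.
Their method handles conditions that can be expressed by a few linear constraints, and efficiency is not visibly of that kind.
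To our knowledge, the following question has remained open.
\begin{quote}
\emph{Can an envy-free and Pareto-efficient allocation be found in time single-exponential in the number of agents, or does the quantifier in the definition of efficiency force a second exponential?}
\end{quote}

\subsection{Our Contribution}

We show that one exponential suffices.
Throughout, $|I|$ is the binary encoding length of the instance.

\begin{theorem}\label{thm:main}
\EC{} with $d$ criteria, $r$ side constraints and coefficients bounded by $\Delta$ can be solved deterministically in time $(2k\Delta)^{O(k^2)}\cdot|I|^{O(1)}$, where $k=d+r$.
\end{theorem}

Up to the constant in the exponent, this is the bound that Proposition~\ref{prop:nfold} below gives for a single $n$-fold program with $k$ global rows and no efficiency requirement.

\paragraph{Applications of Theorem~\ref{thm:main}.}
The first consequence answers the question above.

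\begin{corollary}\label{cor:fair}
Let $n\ge2$ agents have additive valuations with item values in $\{-\Delta,\dots,\Delta\}$, and let multiplicities and prices be given in binary.
In time $(n\Delta)^{O(n^4)}\cdot|I|^{O(1)}$ one can find a cheapest allocation that is Pareto efficient and envy-free, or decide that there is none.
The same holds with EF1 or EFX in place of envy-freeness.
For equitability the exponent is $O(n^2)$.
\end{corollary}

Hence the problem is polynomial-time solvable for a fixed number of agents with unary valuations and binary multiplicities.
Neither of the earlier approaches in Table~\ref{tab:compare} gives this.

\begin{table}[htb]
\centering
\begin{tabular}{ll}
\toprule
method & run time bound, up to polynomial factors\\
\midrule
dynamic programming & $(M\Delta)^{O(n^2)}$, where $M$ is the total number of copies\\
grouping and Lenstra's algorithm~\cite{BKKN19} & at least exponential in $(2\Delta+1)^n$\\
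this paper & $(n\Delta)^{O(n^4)}$\\
\bottomrule
\end{tabular}
\caption{\label{tab:compare}Algorithms for efficient envy-free allocation.}
\end{table}

Optimality of a follower's response is also an efficiency condition, which gives the second consequence.

\begin{corollary}\label{cor:bilevel}
An optimistic bilevel integer program with $m$ constraints and finite variable bounds can be solved in time $(2m\Delta)^{O(m^2)}\cdot|I|^{O(1)}$.
Here $\Delta$ bounds the entries of the constraint matrices and of the follower's objective.
The leader's objective, the right-hand sides and the variable bounds are arbitrary.
\end{corollary}

This extends the $(m\Delta)^{O(m^2)}$ bound of Eisenbrand and Weismantel~\cite{EW} from one level to two.
We also show that the bound on the follower's objective cannot be dropped unless $\mathsf{FPT}=\mathsf{W}[1]$.

\subsection{Our Approach}

We follow the plan of Knop, Kouteck\'y and Mnich~\cite{KKM}.
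Each item is a brick of an $n$-fold program and keeps its own prices.
We guess a few facts about the solution, express them by a few global rows, and solve one program per guess.
The new ingredient is a guess that determines whether the solution is efficient.

Call a change of the utility vector \emph{abundant} if many items can each produce it by switching their option.
We guess at most $2d$ abundant changes that positively span a linear subspace, and the class of the utility vector modulo the lattice that they generate.
The solutions that agree with a guess form a \emph{cell}, which is described by at most $3d$ rows.
We prove that a cell contains either only efficient solutions or only dominated ones, and that $(2d\Delta)^{O(d^2)}$ cells cover all solutions.
So it suffices to optimize over each cell, ignoring efficiency, and to test the one solution found.

\subsection{Related Work}

The closest work is that of Bredereck et al.~\cite{BKKN19}, who already use $n$-fold programs to analyze domination.
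From them we take the idea that a dominated allocation can be improved by a trade of bounded size (Lemma~\ref{lem:small}).
They then exclude such trades inside a program of fixed dimension, a step that we avoid.
The same authors~\cite{BKKN23} consider the number of agents plus the number of item types as the parameter.
That setting allows large valuations and is not covered here.
For goods, an efficient EF1 allocation always exists~\cite{CKMPSW} and can be found in pseudo-polynomial time~\cite{BKV}.
Those results do not minimize a price.

Bilevel integer programming is $\Sigma_2^p$-hard~\cite{Jeroslow}.
K\"oppe, Queyranne and Ryan~\cite{KQR} give polynomial algorithms when the number of variables is fixed.

That integer feasibility is periodic far from the boundary goes back to Gomory~\cite{Gomory}.
Periodicity also underlies recent algorithms for block-structured programs~\cite{CKLPP,KLL}.
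A period that works for all bases at once is a common multiple of subdeterminants, which can be double-exponential.
We use a separate lattice with short generators for each cell.

\paragraph{Organization.}
Sect.~\ref{sec:problems} defines the problems.
Sect.~\ref{sec:cells} recalls $n$-fold programs and proves the structure theorem on cells.
Sect.~\ref{sec:algorithms} derives the algorithms, Sect.~\ref{sec:lower} contains the hardness results, and Sect.~\ref{sec:conclusions} lists open problems.

\section{Choice and Allocation Problems}\label{sec:problems}

\noindent\textbf{Items and options.}
An instance has a finite set $\cT$ of \emph{items}.
Item $\tau$ comes in $\mu_\tau$ \emph{copies} and has a nonempty, explicitly listed set $O_\tau$ of \emph{options}; these sets are disjoint.
Each option $o$ has a \emph{utility} $u(o)\in\Z^d$, a \emph{footprint} $h(o)\in\Z^r$ and a \emph{price} $c(o)\in\Z$.
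We assume $d\ge1$, and that all entries of utilities and footprints have absolute value at most the integer $\Delta\ge1$.

\medskip\noindent\textbf{Choices.}
A \emph{choice} $x$ gives each copy one of the options of its item.
Algorithms represent it by the numbers $x_o$ of copies that get option $o$.
In proofs we regard the copies as distinguishable.
Put
\[
U(x)=\sum_o x_o\,u(o),\qquad H(x)=\sum_o x_o\,h(o),\qquad c(x)=\sum_o x_o\,c(o),
\]
and let $S\subseteq\Z^d$ be the set of the vectors $U(x)$ over all choices $x$.
A choice $x$ is \emph{dominated} if $U(x)+v\in S$ for some $v\ge0$ with $v\ne0$.
Otherwise it is \emph{efficient}.

\medskip\noindent
\fbox{\begin{minipage}{.96\linewidth}
\EC{}\hfill Parameters: $d$, $r$, $\Delta$\\[2pt]
\emph{Input:} Items with multiplicities and options as above, and a vector $b\in\Z^r$.\\
\emph{Task:} Find an efficient choice $x$ with $H(x)\le b$ that minimizes $c(x)$, or report that there is none.
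\end{minipage}}

\medskip\noindent\textbf{Allocations.}
Agent $i\in\{1,\dots,n\}$ values each copy of $\tau$ at $v_i(\tau)\in\{-\Delta,\dots,\Delta\}$, and values a bundle at the sum over its copies.
An \emph{allocation} partitions the copies into bundles $B_1,\dots,B_n$.
Giving a copy of $\tau$ to agent $i$ has a price that may depend on both $\tau$ and $i$.
For example, the price can count the copies that change hands relative to a current allocation.

\medskip\noindent\textbf{Fairness.}
The \emph{envy} of $i$ towards $j$ is $\varepsilon_{ij}=v_i(B_j)-v_i(B_i)$.
A copy is \emph{relevant} for $(i,j)$ if it lies in $B_j$ and $i$ values it positively, or it lies in $B_i$ and $i$ values it negatively.
Its \emph{weight} is the absolute value of $i$'s valuation, which is the amount by which its removal lowers $\varepsilon_{ij}$.
An allocation is
\begin{itemize}
\item \emph{envy-free} if $\varepsilon_{ij}\le0$ for all $i,j$;
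\item \emph{EF1} if, whenever $\varepsilon_{ij}>0$, some relevant copy has weight at least $\varepsilon_{ij}$;
\item \emph{EFX} if, whenever $\varepsilon_{ij}>0$, every relevant copy has weight at least $\varepsilon_{ij}$;
\item \emph{equitable} if all the numbers $v_i(B_i)$ are equal.
\end{itemize}
For goods these are the usual notions~\cite{CKMPSW}; see~\cite{ACIW} for mixtures of goods and chores.

\medskip\noindent\textbf{Bilevel programs.}
The leader controls an integer vector $\xi$ and the follower an integer vector $\zeta$.
The \emph{optimistic bilevel program} is
\begin{equation}\label{eq:bilevel}
\begin{aligned}
\min\ & \alpha\cdot\xi+\beta\cdot\zeta\quad\text{subject to}\quad A'\xi+B'\zeta\le b',\quad 0\le\xi\le\bar\xi,\\
&\zeta\in\arg\max\{\gamma\cdot\zeta' : A\xi+B\zeta'=b,\ 0\le\zeta'\le\bar\zeta,\ \zeta'\text{ integer}\}.
\end{aligned}
\end{equation}
All data are integers, and $m$ is the total number of rows of $A$ and $A'$.
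Inequalities of the follower can be written with bounded slack variables.

\section{$n$-fold Integer Programming and Cells}\label{sec:cells}

\subsection{$n$-fold integer programs}

We need only programs with one local row per brick:
\[
\min\Bigl\{\sum_i c^i\cdot x^i\ :\ \sum_i A_ix^i=b^0,\quad a^i\cdot x^i=b^i,\quad l^i\le x^i\le u^i,\quad x^i\in\Z^t\ \text{ for all } i\Bigr\}.
\]
The vectors $x^i$ are the \emph{bricks}, and the rows of the first system are the \emph{global rows}.
The matrices $A_i$ and vectors $a^i$ may differ between bricks, and bounds may be infinite.

\begin{proposition}[\cite{EHK,EHKKLO}]\label{prop:nfold}
If there are $\rho$ global rows and all entries of the $A_i$ and $a^i$ have absolute value at most $\delta$, then the program can be solved in time $(2\rho\delta)^{O(\rho^2)}$ times a polynomial in its encoding length.
\end{proposition}

\subsection{Cells}

Fix an instance of \EC{} and put
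\[
E=(5d\Delta)^d,\qquad Q=E^7,\qquad \cD=\{-2\Delta,\dots,2\Delta\}^d\setminus\{0\}.
\]
The members of $\cD$ are called \emph{directions}.
We have $|\cD|+1\le E$ and $5d\Delta\le E$.
Every square matrix of order at most $d$ with entries bounded by $2\Delta$ has determinant at most $E$ in absolute value.

An option $o\in O_\tau$ \emph{offers} the direction $g$ if $u(o')-u(o)=g$ for some $o'\in O_\tau$.
A copy offers $g$ in a choice $x$ if its option does.
Let
\[
a_x(g)=\sum_{o\text{ offers }g}x_o
\]
be the number of such copies.
The \emph{move} of a copy from a choice $x$ to a choice $x'$ is the utility of its option in $x'$ minus the utility of its option in $x$.
A nonzero move is a direction that the copy offers in $x$.

\begin{definition}
Let $y\in\Z^d$, and let $\Gamma\subseteq\cD$ be a set of at most $2d$ directions such that $\cone(\Gamma)$ is a linear subspace; we allow $\Gamma=\emptyset$.
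Write $\Z\Gamma$ for the lattice generated by $\Gamma$.
The \emph{cell} $X(\Gamma,y)$ is the set of all choices $x$ with
\[
a_x(g)\ge Q\ \text{ for all } g\in\Gamma,\qquad\text{and}\qquad U(x)\in y+\Z\Gamma .
\]
\end{definition}

\begin{theorem}\label{thm:cells}
\begin{enumerate}
\item[(i)] In every cell, either all choices are efficient or all choices are dominated.
\item[(ii)] In time $(2d\Delta)^{O(d^2)}\cdot|I|^{O(1)}$ one can list $(2d\Delta)^{O(d^2)}$ pairs $(\Gamma,y)$ whose cells contain all choices.
\end{enumerate}
\end{theorem}

\paragraph{An example.}
The lattice condition is needed.
Take $d=2$, one item with many copies and option utilities $(3,0),(0,3)$, and one item with a single copy and option utilities $(0,3),(1,1),(2,0)$.
Every choice that uses $(1,1)$ is efficient.
A choice that uses $(2,0)$ is dominated as soon as some copy of the first item uses $(0,3)$.
The utility vectors of these two kinds alternate along one line.
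They are told apart by their classes modulo the lattice generated by $(3,-3)$.

\subsection{Proof of Theorem~\ref{thm:cells}}

We first collect some standard facts on cones.

\begin{lemma}\label{lem:cone}
Let $D\subseteq\cD$, let $C=\cone(D)$, and let $L=C\cap(-C)$.
\begin{enumerate}
\item[(a)] For every $p\notin C$ there is $w\in\Z^d$ with $\|w\|_\infty\le E$, $w\cdot p>0$, and $w\cdot f\le0$ for all $f\in C$.
\item[(b)] There is $w\in\Z^d$ with $\|w\|_\infty\le dE$ that is orthogonal to $L$ and has $w\cdot f<0$ for all $f\in C\setminus L$.
\item[(c)] There is $\Gamma\subseteq D$ with $|\Gamma|\le 2d$ and $\cone(\Gamma)=L$.
\item[(d)] If $f\in D$ and $-f\in C$, then $-f$ is a sum of fewer than $(d+1)E$ members of $D$, repetitions allowed.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Minkowski--Weyl theorem and Cramer's rule, $C=\{p: w\cdot p\le0\text{ for all }w\in W\}$ for a finite set $W\subseteq\Z^d$.
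The entries of these vectors can be taken to be, up to sign, subdeterminants of a matrix formed by members of $D$ and unit vectors~\cite[Chapters 7 and 10]{Schrijver}.
This gives (a).

The space $L$ is the orthogonal complement of $W$.
For (b), add up a maximal linearly independent subset of $W$.
For $f\in C\setminus L$, every summand has nonpositive product with $f$, and some summand has nonzero product.

By (b), a positive combination of members of $D$ lies in $L$ only if all of them do.
So $D\cap L$ positively spans $L$.
An inclusion-minimal positive spanning set of $L$ has at most $2\dim L$ elements~\cite{Davis}, which gives (c).

For (d), Carath\'eodory's theorem and Cramer's rule give $q\cdot(-f)=\sum_i q_ig_i$ with at most $d$ vectors $g_i\in D$ and integers $1\le q\le E$, $0\le q_i\le E$.
Then $-f=(q-1)f+\sum_iq_ig_i$.
\end{proof}

The next lemma is the bounded-trade observation of~\cite{BKKN19}.
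We prove it with the Steinitz lemma, as in~\cite{EW}.

\begin{lemma}\label{lem:small}
If $x$ is dominated, then $U(x)+v\in S$ for some $v\ge0$ with $1\le\|v\|_1\le E$.
\end{lemma}

\begin{proof}
Let $x'$ satisfy $U(x')=U(x)+v'$ with $v'\ge0$ and $v'\ne0$.
Form the multiset of the moves of all copies from $x$ to $x'$, and add $v'_i$ negated $i$-th unit vectors for each $i$.
The multiset sums to zero.
Split it into minimal nonempty zero-sum parts.

The Steinitz lemma~\cite{GS} says that vectors in $\R^d$ of norm at most $\delta$ with sum zero can be ordered so that all partial sums have norm at most $d\delta$.
We apply it to one part, with the maximum norm and $\delta=2\Delta$.
By minimality the nonempty partial sums are distinct, so the part has at most $(4d\Delta+1)^d\le E$ members.

Take a part that contains one of the added vectors, and perform only the moves in this part.
They change $U(x)$ by a sum of at least one and at most $E$ unit vectors.
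\end{proof}

The key lemma says that $S$ is closed under steps from $\Gamma$ near any segment between two utility vectors of a cell.
The choice $x$ in its statement need not belong to the cell, and need not offer any direction of $\Gamma$.

\begin{lemma}\label{lem:step}
Let $x^0,x^1\in X(\Gamma,y)$ and $y^i=U(x^i)$.
Let $x$ be any choice with
\[
U(x)=(1-t)y^0+ty^1+e,\qquad 0\le t\le1,\qquad \|e\|_\infty\le2E .
\]
Then $U(x)+g\in S$ for every $g\in\Gamma$.
\end{lemma}

\begin{proof}
Let $D=\{f\in\cD: a_x(f)\ge E^2\}$ and $C=\cone(D)$.
Call $w\in\Z^d$ \emph{admissible} if $\|w\|_\infty\le E$ and $w\cdot f\le0$ for all $f\in C$.

Let $w$ be admissible.
Then $|w\cdot e|\le2dE^2\le E^3$, and $|w\cdot f|\le 2d\Delta E\le E^2$ for every direction $f$.
A direction $f$ with $w\cdot f>0$ is not in $D$, so fewer than $E^2$ copies offer it in $x$.
Hence at most $E^3$ copies offer any such direction.
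It follows that every choice $x'$ satisfies
\begin{equation}\label{eq:gain}
w\cdot\bigl(U(x')-U(x)\bigr)\le E^5-\nu,
\end{equation}
where $\nu$ is the number of copies whose move $f$ from $x$ to $x'$ has $w\cdot f<0$.

\medskip\noindent\textbf{Step 1: $C$ contains the subspace $\cone(\Gamma)$.}
Suppose that some $g'\in\Gamma$ is not in $C$.
By Lemma~\ref{lem:cone}(a) there is an admissible $w$ with $w\cdot g'\ge1$.
At least $Q$ copies offer $g'$ in $x^i$, so $y^i+Qg'\in S$ for $i=0,1$.
By \eqref{eq:gain},
\[
w\cdot\bigl(y^i-U(x)\bigr)+Q\le E^5\qquad(i=0,1).
\]
Averaging with weights $1-t$ and $t$ gives $Q\le E^5+w\cdot e\le E^5+E^3$, which is false.

\medskip\noindent\textbf{Step 2: $g$ is a difference of two abundant moves.}
Fix $g\in\Gamma$.
At least $Q$ copies offer $g$ in $x^0$.
A move takes one of at most $E$ values, so at least $Q/E=E^6$ of these copies have the same move $f$ from $x$ to $x^0$.
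Starting from $x$, each of them can make the move $f$, and each can make the move $f+g$.
Thus $f$ and $f+g$ both lie in $D\cup\{0\}$.

\medskip\noindent\textbf{Step 3: $-f\in C$.}
Otherwise Lemma~\ref{lem:cone}(a) gives an admissible $w$ with $w\cdot f<0$.
By Step~1, $w$ is orthogonal to $\cone(\Gamma)$, which contains $y^1-y^0$.
Therefore
\[
w\cdot\bigl(y^0-U(x)\bigr)=-w\cdot e\ge-E^3 .
\]
Applying \eqref{eq:gain} to $x'=x^0$ bounds the same quantity from above by $E^5-E^6$.
This is a contradiction.

\medskip\noindent\textbf{Step 4: performing the moves.}
By Steps 2 and 3 and Lemma~\ref{lem:cone}(d), the vector $g=(f+g)+(-f)$ is a sum of at most $(d+1)E\le E^2$ members of $D$.
Each of them is offered in $x$ by at least $E^2$ copies.
So we can greedily assign the summands to distinct copies that offer them.
Performing these moves gives a choice with utility $U(x)+g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cells}(i)]
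Let $x^0,x^1\in X(\Gamma,y)$ and $y^i=U(x^i)$, and suppose that $x^0$ is dominated.
Take $v$ from Lemma~\ref{lem:small}, so that $y^0+v\in S$.
We show that $y^1+v\in S$, which means that $x^1$ is dominated too.

We have $y^1-y^0\in\Z\Gamma$.
By Lemma~\ref{lem:cone}(d) with $D=\Gamma$, the negative of each member of $\Gamma$ is a sum of members of $\Gamma$.
Hence $y^1-y^0=\sum_{g\in\Gamma}z_gg$ with nonnegative integers $z_g$.

Walk from $y^0$ to $y^1$ as follows.
For each $g\in\Gamma$ and $j=1,\dots,z_g$, schedule a step $g$ at time $j/z_g$.
Take the steps one by one in order of time, breaking ties arbitrarily.
Let $p$ be a point of the walk, reached by a step at time $t$; for $p=y^0$ let $t=0$.
For each $g$, the number of steps $g$ taken so far differs from $tz_g$ by at most one.
Therefore
\[
\bigl\|p-(1-t)y^0-ty^1\bigr\|_\infty\le 2d\cdot2\Delta\le E .
\]
If $p+v\in S$, then Lemma~\ref{lem:step} applies to any choice with utility $p+v$.
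It shows that $p+g+v\in S$ for the next step $g$.
By induction along the walk, $y^1+v\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cells}(ii)]
For $w\in\Z^d$, fix a choice $x^w$ that gives every copy an option maximizing $w\cdot u(o)$.
It can be computed item by item.
We list all pairs $(\Gamma,y)$ such that $\Gamma$ is as in the definition of a cell, $y\in\Z^d$, and
\[
\|y-U(x^w)\|_\infty\le E^2Q\qquad\text{for some $w\in\Z^d$ with }\|w\|_\infty\le dE .
\]
Whether $\cone(\Gamma)$ is a subspace can be tested by linear programming.
There are $E^{O(d)}=(2d\Delta)^{O(d^2)}$ possibilities for each of $\Gamma$, $w$ and $y-U(x^w)$.

Let $x$ be any choice.
Apply Lemma~\ref{lem:cone} to $D=\{g\in\cD:a_x(g)\ge Q\}$.
Let $L$ be the subspace defined there, and take $w$ from (b) and $\Gamma$ from (c).

The move $f$ of any copy from $x$ to $x^w$ satisfies $w\cdot f\ge0$.
So if $f\in D$, then $f\in L$.
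A direction outside $D$ is the move of fewer than $Q$ copies.
Hence at most $EQ$ copies have a move outside $L$.
Since $L=\cone(\Gamma)$, we can write
\[
U(x^w)-U(x)=e+\sum_{g\in\Gamma}\lambda_gg,\qquad \|e\|_\infty\le2\Delta EQ,\quad \lambda_g\in\R_{\ge0}.
\]
Put $y=U(x)+\sum_g\lfloor\lambda_g\rfloor g$.
Then $\|U(x^w)-y\|_\infty\le2\Delta EQ+4d\Delta\le E^2Q$, so $(\Gamma,y)$ is listed.
Finally, $x\in X(\Gamma,y)$ because $\Gamma\subseteq D$ and $U(x)-y\in\Z\Gamma$.
\end{proof}

\section{Single-Exponential Algorithms for Efficient Choices}\label{sec:algorithms}

\subsection{General Setup}

Fix a pair $(\Gamma,y)$ from Theorem~\ref{thm:cells}(ii).
We describe an $n$-fold program for a cheapest choice $x\in X(\Gamma,y)$ with $H(x)\le b$.

\medskip\noindent\textbf{Bricks.}
Item $\tau$ has a brick with nonnegative variables $x_o$, $o\in O_\tau$, and the local row $\sum_{o\in O_\tau}x_o=\mu_\tau$.
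One more brick, whose local row is zero, holds slack variables $s\in\Z^r_{\ge0}$ and $s_g\ge0$ and multipliers $z_g\in\Z$, for $g\in\Gamma$.
We pad the bricks to equal size with variables fixed to zero.

\medskip\noindent\textbf{Global rows.}
The side constraints and the cell are expressed by
\begin{align*}
\sum_o x_o\,h(o)+s&=b,\\
\sum_{o\text{ offers }g}x_o-s_g&=Q\qquad(g\in\Gamma),\\
\sum_o x_o\,u(o)-\sum_{g\in\Gamma}z_gg&=y .
\end{align*}
These are at most $r+3d\le3k$ rows, and their entries are bounded by $2\Delta$.
The large numbers $Q$, $y$, $b$ and $\mu_\tau$ occur only on right-hand sides.

\medskip\noindent\textbf{Objective function.}
We minimize $\sum_oc(o)x_o$.

\medskip\noindent\textbf{Efficiency test.}
Given a choice $x$, we maximize $\sum_{i}v_i$ over all choices $x'$ and $v\in\Z^d_{\ge0}$ with $U(x')-v=U(x)$.
This is an $n$-fold program with $d$ global rows.
Its optimum is zero if and only if $x$ is efficient.

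\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each listed pair, solve the program above.
If it is feasible, apply the efficiency test to the optimal solution found.
Return a cheapest solution that passes the test, or report infeasibility if none does.

Every returned choice is efficient and satisfies the side constraints.
Conversely, let $x^*$ be an optimal solution of the instance.
By Theorem~\ref{thm:cells}(ii) it lies in a listed cell.
The program for this cell returns some $x$ with $c(x)\le c(x^*)$.
By Theorem~\ref{thm:cells}(i), $x$ is efficient and so passes the test.

We solve $(2d\Delta)^{O(d^2)}$ programs.
By Proposition~\ref{prop:nfold}, each takes time $(2k\Delta)^{O(k^2)}\cdot|I|^{O(1)}$.
\end{proof}

\subsection{Applications}

For allocation problems, item $\tau$ has one option for each agent $i$.
Its utility is $v_i(\tau)$ times the $i$-th unit vector, so $d=n$ and efficient choices are exactly the Pareto-efficient allocations.
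If items may be left unallocated, we add an option of utility zero.

\medskip\noindent\textbf{(A1) Envy-freeness.}
Each $\varepsilon_{ij}$ is a linear function of the variables $x_o$ with coefficients bounded by $\Delta$.
We impose $\varepsilon_{ij}\le0$ for all $i\ne j$, so $r=n(n-1)$.

\medskip\noindent\textbf{(A2) EF1.}
For each pair $i\ne j$ we guess $\theta_{ij}\in\{0,\dots,\Delta\}$ and impose $\varepsilon_{ij}\le\theta_{ij}$.
If $\theta_{ij}>0$, we also require at least one relevant copy of weight at least $\theta_{ij}$.
The number of such copies is a sum of variables, so this is one more row.
Every solution is EF1.
Conversely, an EF1 allocation is feasible for the guess $\theta_{ij}=\max\{0,\varepsilon_{ij}\}$.
There are at most $(\Delta+1)^{n^2}$ guesses, and we keep the best solution.

\medskip\noindent\textbf{(A3) EFX.}
We guess $\theta_{ij}$ and impose $\varepsilon_{ij}\le\theta_{ij}$ as before.
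Now we require that no relevant copy has weight less than $\theta_{ij}$, which is again one row.
Every solution is EFX.
Positive envy implies that a relevant copy exists, so an EFX allocation has $\varepsilon_{ij}\le\Delta$.
It is feasible for the guess $\theta_{ij}=\max\{0,\varepsilon_{ij}\}$.

\medskip\noindent\textbf{(A4) Equitability.}
The equations $v_i(B_i)=v_{i+1}(B_{i+1})$ give $r=2(n-1)$ inequalities.

\medskip
Applying Theorem~\ref{thm:main} to (A1)--(A4) proves Corollary~\ref{cor:fair}.

The next two applications restrict the choices that are allowed to dominate.
If the criteria contain both a linear function and its negative, then a dominating choice must leave this function unchanged.

\medskip\noindent\textbf{(A5) Committees.}
Each candidate is an item with the options ``in'' and ``out''.
The option ``out'' has utility zero.
The utility of ``in'' lists the $n$ voters' values for the candidate, followed by $1$ and $-1$.
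A committee is then efficient exactly if no committee of the same size Pareto dominates it.
Two side constraints fix the size.
Each quota, that is, an upper or lower bound on the number of members from a given set, is one further constraint.

\medskip\noindent\textbf{(A6) Bilevel programs.}
Each variable of \eqref{eq:bilevel} becomes an item whose multiplicity is its upper bound.
The options are ``on'' and ``off'', and the value of the variable is the number of copies that are on.
The option ``off'' has utility, footprint and price zero.
The option ``on'' has utility zero for a variable of the leader.
For the follower's variable $\zeta_j$ it has utility $(B_j,-B_j,\gamma_j)$, where $B_j$ is the $j$-th column of $B$.

Thus $(\xi,\zeta)$ is dominated if and only if some integer $\zeta'$ within the bounds has $B\zeta'=B\zeta$ and $\gamma\cdot\zeta'>\gamma\cdot\zeta$.
The side constraints are $A\xi+B\zeta=b$ and $A'\xi+B'\zeta\le b'$.
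Under these constraints, efficiency says exactly that $\zeta$ is an optimal response to $\xi$.
The prices are the entries of $\alpha$ and $\beta$.
We have $d\le2m+1$ and $r\le2m$, which proves Corollary~\ref{cor:bilevel}.

\section{Lower Bounds and Hardness}\label{sec:lower}

The exponent of $\Delta$ in Corollary~\ref{cor:fair} must grow with $n$ unless $\mathsf{FPT}=\mathsf{W}[1]$.
This is known~\cite{BBN}.
For identical agents with positive values every allocation is efficient, and envy-freeness asks for $n$ bundles of equal value.
That problem is $\mathsf{W}[1]$-hard for unary values~\cite{JKMS}.
We now show that two other restrictions in our results are necessary.

\subsection{The follower's objective: Clique}

\begin{lemma}
Program \eqref{eq:bilevel} is $\mathsf{W}[1]$-hard parameterized by $m$, even if all numbers are given in unary and all entries of $A,B,A',B',\alpha,\beta$ lie in $\{-1,0,1\}$.
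\end{lemma}

\begin{proof}
We reduce from the problem of finding a clique of size $\kappa$ in a graph with vertices $1,\dots,N$.
Give vertex $v$ the label $\lambda(v)=v+(2N+1)v^2$, and put $M=2\lambda(N)$.
The sum $\lambda(u)+\lambda(v)$ determines $u+v$ and $u^2+v^2$, and hence the multiset $\{u,v\}$.

Let $J$ consist of the elements and the two-element subsets of $\{1,\dots,\kappa\}$.
The leader has a variable $\xi_\iota\in\{0,\dots,M\}$ for each $\iota\in J$, with the constraints $\xi_{\{i,j\}}=\xi_i+\xi_j$.
The follower has binary variables $\zeta_{\iota,1},\dots,\zeta_{\iota,M}$ with $\sum_s\zeta_{\iota,s}=\xi_\iota$, and maximizes $-\sum_{\iota,s}s\,\zeta_{\iota,s}$.
The unique optimal response sets $\zeta_{\iota,s}=1$ exactly for $s\le\xi_\iota$.

Let $\varphi_i(s)=0$ if $s$ is a label, and let $\varphi_{\{i,j\}}(s)=0$ if $s=\lambda(u)+\lambda(v)$ for an edge $uv$.
All other values of these functions are $1$; in particular $\varphi_\iota(0)=1$.
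The leader minimizes
\[
\sum_{\iota\in J}\sum_{s=1}^M\bigl(\varphi_\iota(s)-\varphi_\iota(s-1)\bigr)\zeta_{\iota,s}=\sum_{\iota\in J}\varphi_\iota(\xi_\iota)-|J| .
\]
The value $-|J|$ is attained if and only if $\xi_1,\dots,\xi_\kappa$ are the labels of pairwise adjacent vertices.
The program has $m=O(\kappa^2)$ rows.
\end{proof}

\subsection{Restricted trades: Satisfiability}

In Step~2 of Lemma~\ref{lem:step} we used that a copy can switch to any option of its item.
Suppose instead that each option has a list of \emph{permitted replacements}.
Call $x$ \emph{locally efficient} if no choice obtained from $x$ by permitted replacements, at most one per copy, dominates it.
Lemma~\ref{lem:small} still holds in this setting.
However, there is no analogue of Theorem~\ref{thm:main} unless $\mathsf{P}=\mathsf{NP}$, so the existence of small trades does not by itself give our run time.

\begin{lemma}
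It is $\mathsf{NP}$-hard to decide whether there is a locally efficient choice with $H(x)\le b$, even for $d=9$, $r=1$ and unary numbers.
\end{lemma}

\begin{proof}
Take a 3-CNF formula with three distinct variables in each clause.
Number the literals by distinct positive integers, and put $\sigma(\ell)=(1,\ell,\ell^2,\ell^3)$.
All items have one copy.

Each variable is an item with two \emph{ordinary} options of utility zero, one per truth value.
The only permitted replacement of an ordinary option is a \emph{special} option of utility $(\sigma(\ell),-\sigma(\ell),0)$, where $\ell$ is the literal that this truth value makes false.
One further item has a single ordinary option of utility zero.
Its permitted replacements are special options, one for each clause $K$, of utility $(-\sigma(K),\sigma(K),1)$, where $\sigma(K)=\sum_{\ell\in K}\sigma(\ell)$.

Ordinary options have footprint $0$, special options have footprint $1$, and $b=0$.
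So the choices with $H(x)\le b$ are the truth assignments, and they all have utility zero.

A dominating choice has zeros in its first eight coordinates, so it must use the option of some clause $K$.
It must also use a set of false literals whose vectors $\sigma(\ell)$ add up to $\sigma(K)$.
By the first coordinate there are three of them, and by Newton's identities they are the literals of $K$.
Conversely, a violated clause yields such a choice.
Hence an assignment is locally efficient if and only if it satisfies the formula.
\end{proof}

\section{Conclusions and open problems}\label{sec:conclusions}

We showed that Pareto efficiency can be added to an $n$-fold program with explicit option lists at the cost of $O(d)$ global rows and a single-exponential number of guesses.
This gives
\begin{itemize}
\item single-exponential algorithms for efficient allocations that are envy-free, EF1, EFX or equitable, with arbitrary prices and multiplicities, and
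\item a single-exponential algorithm for bilevel integer programs with few constraints.
\end{itemize}

We do not know the best exponent in Corollary~\ref{cor:fair}.
The $n^4$ comes from solving programs with $O(n^2)$ global rows, while the number of cells is only $(n\Delta)^{O(n^2)}$.
It would also be interesting to treat the core.
There, each of $2^n$ coalitions imposes its own efficiency condition with its own lattice, and the intersection of these lattices may have double-exponential index.

\begin{thebibliography}{99}

\bibitem{ACIW} H.~Aziz, I.~Caragiannis, A.~Igarashi, T.~Walsh. Fair allocation of indivisible goods and chores. \emph{Auton. Agents Multi-Agent Syst.} 36, 2022.

\bibitem{BKV} S.~Barman, S.~K. Krishnamurthy, R.~Vaish. Finding fair and efficient allocations. \emph{Proc. EC}, 2018.

\bibitem{BBN} B.~Bliem, R.~Bredereck, R.~Niedermeier. Complexity of efficient and envy-free resource allocation: few agents, resources, or utility levels. \emph{Proc. IJCAI}, 2016.

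\bibitem{BL} S.~Bouveret, J.~Lang. Efficiency and envy-freeness in fair division of indivisible goods: logical representation and complexity. \emph{J. Artif. Intell. Res.} 32, 2008.

\bibitem{Nine} R.~Bredereck, J.~Chen, P.~Faliszewski, J.~Guo, R.~Niedermeier, G.~J. Woeginger. Parameterized algorithmics for computational social choice: nine research challenges. \emph{Tsinghua Sci. Technol.} 19, 2014.

\bibitem{BKKN19} R.~Bredereck, A.~Kaczmarczyk, D.~Knop, R.~Niedermeier. High-multiplicity fair allocation: Lenstra empowered by $N$-fold integer programming. \emph{Proc. EC}, 2019.

\bibitem{BKKN23} R.~Bredereck, A.~Kaczmarczyk, D.~Knop, R.~Niedermeier. High-multiplicity fair allocation using parametric integer linear programming. \emph{Proc. ECAI}, 2023.

\bibitem{CKMPSW} I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, J.~Wang. The unreasonable fairness of maximum Nash welfare. \emph{ACM Trans. Econ. Comput.} 7, 2019.

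\bibitem{CKLPP} J.~Cslovjecsek, M.~Kouteck\'y, A.~Lassota, M.~Pilipczuk, A.~Polak. Parameterized algorithms for block-structured integer programs with large entries. \emph{Proc. SODA}, 2024.

\bibitem{Davis} C.~Davis. Theory of positive linear dependence. \emph{Amer. J. Math.} 76, 1954.

\bibitem{EHK} F.~Eisenbrand, C.~Hunkenschr\"oder, K.-M. Klein. Faster algorithms for integer programs with block structure. \emph{Proc. ICALP}, 2018.

\bibitem{EHKKLO} F.~Eisenbrand, C.~Hunkenschr\"oder, K.-M. Klein, M.~Kouteck\'y, A.~Levin, S.~Onn. An algorithmic theory of integer programming. arXiv:1904.01361, 2019.

\bibitem{EW} F.~Eisenbrand, R.~Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. \emph{ACM Trans. Algorithms} 16, 2020.

\bibitem{Gomory} R.~E. Gomory. On the relation between integer and noninteger solutions to linear programs. \emph{Proc. Natl. Acad. Sci. USA} 53, 1965.

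\bibitem{GS} V.~S. Grinberg, S.~V. Sevast'yanov. Value of the Steinitz constant. \emph{Funct. Anal. Appl.} 14, 1980.

\bibitem{JKMS} K.~Jansen, S.~Kratsch, D.~Marx, I.~Schlotter. Bin packing with fixed number of bins revisited. \emph{J. Comput. Syst. Sci.} 79, 2013.

\bibitem{Jeroslow} R.~G. Jeroslow. The polynomial hierarchy and a simple model for competitive analysis. \emph{Math. Program.} 32, 1985.

\bibitem{dKBKZ} B.~de Keijzer, S.~Bouveret, T.~Klos, Y.~Zhang. On the complexity of efficiency and envy-freeness in fair division of indivisible goods with additive preferences. \emph{Proc. ADT}, 2009.

\bibitem{KKM} D.~Knop, M.~Kouteck\'y, M.~Mnich. Voting and bribing in single-exponential time. \emph{ACM Trans. Econ. Comput.} 8, 2020. arXiv:1812.01852.

\bibitem{KQR} M.~K\"oppe, M.~Queyranne, C.~T. Ryan. Parametric integer programming algorithm for bilevel mixed integer programs. \emph{J. Optim. Theory Appl.} 146, 2010.

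\bibitem{KLL} M.~Kouteck\'y, A.~Lassota, K.~Ligthart. 4-block integer programming is in FPT. arXiv:2609.26746, 2026.

\bibitem{Lenstra} H.~W. Lenstra, Jr. Integer programming with a fixed number of variables. \emph{Math. Oper. Res.} 8, 1983.

\bibitem{Schrijver} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\end{thebibliography}

\end{document}
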